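\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The $G$-Daugavet property and unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, del R\'io and Raunig proved that a Banach space $X$ with the $G$-Daugavet property and $\alpha_G(X)=\sup_{g\in G}\|g-\id\|<2$ contains $\ell_1$, fails the Radon-Nikod\'ym property and has a unit ball which is not SCD. We weaken the hypothesis so that it covers every finite group acting on a complex space, and we decide whether non-embeddability into a space with an unconditional basis can be added to the conclusion. For finite groups it can. For infinite groups it cannot: we construct an example with $\alpha_G(X)=\sqrt3$ and an unconditional finite-dimensional decomposition and, using free Burnside groups, an example with $\alpha_G(X)<2$ and an unconditional basis. We also show that $\sqrt3$ is the exact threshold below which the classical Daugavet property follows, which answers a question of the same authors, and we find the optimal lower bound for the Daugavet index of thickness under finite groups of rotations.
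\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1963, Daugavet observed that compact operators on $C[0,1]$ satisfy $\|\id+T\|=1+\|T\|$. The spaces in which this holds for all rank-one operators are said to have the \emph{Daugavet property} (DPr, for short). This isometric condition has well-known isomorphic consequences. A space with the DPr contains $\ell_1$ and fails the Radon-Nikod\'ym property (RNP), and its unit ball is not slicely countably determined (SCD) \cite{AKMMS,KSSW}. Moreover, it does not embed into a space with an unconditional basis \cite{KSSW}, or even into an unconditional sum of spaces without copies of $\ell_1$ \cite{Shv}.

Dantas, del R\'io and Raunig \cite{DRR} recently proposed a version of the DPr for a group $G$ acting on $X$ by surjective linear isometries. The space has the \emph{$G$-Daugavet property} ($G$-DPr) if
\[
\sup_{g\in G}\|\id+g\circ T\|=1+\|T\|
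\]
for all rank-one operators $T$. Hilbert spaces have this property for their full isometry group, so the classical consequences require a restriction on the action. In \cite{DRR} it is expressed through
\[
\alpha_G(X)=\sup_{g\in G}\|g-\id\|.
\]
By \cite[Theorem 5.7]{DRR}, if $X$ has the $G$-DPr and $\alpha_G(X)<2$, then $X$ fails the RNP, $B_X$ is not SCD and, for continuous actions, $X$ contains $\ell_1$. The non-embedding theorem is missing from this list. In its place, \cite[Theorem 5.2(b)]{DRR} says that if such a space has an unconditional basis, then it contains $c_0$. Also left open is whether the $G$-DPr can differ from the DPr when $\alpha_G(X)$ is arbitrarily small \cite[Problem 5.11]{DRR}. The purpose of this paper is to settle both matters.

Two other recent developments are close to our work. Huang and Xu \cite{HX} constructed a complex space without the DPr whose underlying real space has the alternative Daugavet property. In the present language it has the $\{\pm\id\}$-DPr, so that $\alpha_G(X)=2$. L\~oo and Perreau \cite{LP} found a space with an unconditional basis whose unit ball is not SCD; see also \cite{RR}. Thus non-embeddability does not follow formally from the conclusions of \cite[Theorem 5.7]{DRR}.

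\subsection{Outline of the results}

Section \ref{sec:first} introduces a parameter $\beta_G(X)$. It is smaller than $1$ when $\alpha_G(X)<2$, and also when $X$ is complex and $G$ is any finite group. The section also contains two lemmas used later.

In Section \ref{sec:finite} we prove Theorem \ref{thm:main}. It gives all the conclusions of \cite[Theorem 5.7]{DRR} under the assumption $\beta_G(X)<1$ and, for finite $G$, adds the non-embedding theorem for unconditional sums. In particular, a complex space with the $G$-DPr for some finite group $G$ never embeds into a space with an unconditional basis.

Section \ref{sec:examples} shows that finiteness cannot be omitted. Theorem \ref{thm:fdd} provides a space with the $G$-DPr, $\alpha_G(X)=\sqrt3$ and an unconditional finite-dimensional decomposition, where $G$ is abelian of exponent $3$. Theorem \ref{thm:basis} provides a space with the $G$-DPr, $\alpha_G(X)<2$ and an unconditional basis which is permuted by $G$. The second construction relies on theorems of Adian and Atabekyan about free Burnside groups.

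In Section \ref{sec:circle} we consider the group $C_n$ of $n$-th roots of unity. Theorem \ref{thm:circle} shows that the least possible Daugavet index of thickness of a complex space with the $C_n$-DPr is $2\sin\frac{\pi}{2n}$. Corollary \ref{cor:problem} then answers \cite[Problem 5.11]{DRR}: spaces with the $G$-DPr and $\alpha_G(X)<\eta$ which fail the DPr exist exactly when $\eta>\sqrt3$.

\subsection{Notation}

Spaces are nonzero and over $\K=\R$ or $\C$, and actions are $\K$-linear. A \emph{$G$-Banach space} is a Banach space with an action of $G$ by surjective linear isometries; no continuity is assumed. We write $B_X$ and $S_X$ for the unit ball and sphere. A \emph{slice} of a bounded convex set $A$ is a nonempty set $\{x\in A:\re x^*(x)>c\}$, and we say that it is determined by $x^*$. By \cite[Proposition 2.9]{DRR}, the $G$-DPr is equivalent to
\begin{equation}\label{eq:char}
\sup\{\|x+gy\|:g\in G,\ y\in S\}=2\quad\text{for all $x\in S_X$ and all slices $S$ of $B_X$}.
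\end{equation}
In particular, it passes from a complex space to the underlying real space and back.

A bounded convex set is \emph{SCD} if it has a sequence of slices such that every slice contains one of them (see \cite[Proposition 2.2]{AKMMS}). A separable Banach space is SCD if all its bounded convex subsets are. We use the following facts from \cite[Section 3]{AKMMS}: separable spaces with the RNP are SCD, separable spaces without copies of $\ell_1$ are SCD, and finite direct sums of SCD spaces are SCD.

\section{A new parameter and first results}\label{sec:first}

We begin with a number which measures how close a scalar image $x^*(G\cdot x)$ of an orbit can come to containing all of $S_\K$.

\begin{definition}
For a $G$-Banach space $X$, let
\[
\beta_G(X)=\sup_{x\in B_X,\ x^*\in B_{X^*}}\ \inf_{\lambda\in S_\K}\ \sup_{g\in G}\ \re\lambda x^*(gx).
\]
\end{definition}

\begin{proposition}\label{prop:beta}
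We always have $\beta_G(X)\le\alpha_G(X)/2$. If $X$ is complex and $|G|\le n$, where $n\ge2$, then $\beta_G(X)\le\cos(\pi/n)$.
\end{proposition}

\begin{proof}
Fix $x$ and $x^*$. Averaging over $\lambda=\pm1$, we see that the infimum is at most $\frac12\sup_{g,h}\re x^*(gx-hx)\le\alpha_G(X)/2$. In the second case, the arguments of the nonzero numbers $x^*(gx)$ miss an open arc of length $2\pi/n$. Take $\overline\lambda$ to be its midpoint.
\end{proof}

The parameter $\alpha_G(X)$ has no small positive values. This is a standard consequence of Gelfand's theorem \cite{Gel}, which says that an invertible operator $U$ with spectrum $\{1\}$ and $\sup_{k\in\mathbb Z}\|U^k\|<\infty$ is the identity.

\begin{proposition}\label{prop:gap}
If $\alpha_G(X)<\sqrt3$, then $G$ acts trivially.
\end{proposition}

\begin{proof}
We may assume that $X$ is complex, since the complexification with the norm $\sup_t\|x\cos t+y\sin t\|$ preserves norms of operators. If $g$ acts nontrivially, then its spectrum contains some $\lambda\in S_\C\setminus\{1\}$. Some power $\lambda^k$ has argument in $[2\pi/3,4\pi/3]$, and so $\|g^k-\id\|\ge|\lambda^k-1|\ge\sqrt3$.
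\end{proof}

Let us say that $f\in B_{X^*}$ \emph{$G$-norms} a set $S\subseteq B_X$ if $\sup\{\re f(gy):g\in G,\ y\in S\}=1$. The next lemma is a variant of \cite[Proposition 4.22]{DRR}, which in turn follows \cite{AKMMS}. We give a direct proof.

\begin{lemma}\label{lem:generic}
If $X$ has the $G$-DPr and $(S_n)$ is a sequence of slices of $B_X$, then some $f\in S_{X^*}$ $G$-norms every $S_n$.
\end{lemma}

\begin{proof}
We may assume that each slice is repeated infinitely often. If $v\ne0$, $y\in B_X$ and $\|v/\|v\|+gy\|>2-\e$, then a norming functional for this sum shows that $\|v+gy\|>(1-\e)(\|v\|+1)$. Hence, starting from $v_0\in S_X$ and using \eqref{eq:char}, we can choose $y_n\in S_n$ and $g_n\in G$ such that $v_n=v_{n-1}+g_ny_n$ satisfies $\|v_n\|>\|v_{n-1}\|+1-2^{-n}$. Let $f_N\in S_{X^*}$ satisfy $f_N(v_N)=\|v_N\|$. For $n\le N$,
\[
\|v_{n-1}\|+\re f_N(g_ny_n)+(N-n)\ge\|v_N\|>\|v_{n-1}\|+(N-n+1)-2^{1-n}.
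\]
So any weak$^*$ cluster point $f$ of $(f_N)$ satisfies $\re f(g_ny_n)\ge1-2^{1-n}$ for all $n$.
\end{proof}

All our examples are built by successive enlargements, a method used for Daugavet-type properties in \cite{KW} and \cite{HX}. We record the bookkeeping once.

\begin{lemma}\label{lem:chain}
Let $\mathcal C$ be a nonempty family of separable normed spaces with linear isometric actions of $G$. Suppose that for all $E\in\mathcal C$, $x\in S_E$, $z\in B_E$ and $\e>0$ we are given $E'\in\mathcal C$ containing $E$, whose norm and action extend those of $E$, together with $g\in G$ and $y_1,\dots,y_k\in B_{E'}$ such that
\begin{equation}\label{eq:step}
\Big\|z-\frac1k\sum_{j=1}^ky_j\Big\|<\e\qquad\text{and}\qquad\|x+gy_j\|>2-\e\quad(1\le j\le k).
\end{equation}
Then every $E_1\in\mathcal C$ starts a chain $E_1\subseteq E_2\subseteq\cdots$ of such extensions for which the completion $X$ of $\bigcup_nE_n$ has the $G$-DPr.
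\end{lemma}

\begin{proof}
Once $E_n$ is constructed, fix a countable dense subset of $S_{E_n}\times B_{E_n}$. A diagonal enumeration lets us treat each of its pairs, with each $\e=1/i$, at some later step. Now let $x\in S_X$, let $S$ be a slice of $B_X$ and let $\e>0$. Some treated pair $(x',z)$ satisfies $\|x-x'\|<\e/2$ and $z\in S$. For large $i>2/\e$, the average of the corresponding vectors $y_j$ lies in $S$. Then one of them lies in $S$, and it satisfies $\|x+gy_j\|>2-\e$. This proves \eqref{eq:char}.
\end{proof}

\section{Recovering the non-embedding theorem}\label{sec:finite}

By Proposition \ref{prop:beta}, the following theorem contains \cite[Theorem 5.7]{DRR}. Items (1) and (2) refine the SCD method of \cite{AKMMS,DRR}. The main point is (3). As in the classical case \cite{KSSW}, we almost maximize a quantity which is bounded by unconditionality. Here that quantity is built from the orbit of a single functional.

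\begin{theorem}\label{thm:main}
Let $X$ be a $G$-Banach space with the $G$-DPr and $\beta_G(X)<1$.
\begin{enumerate}
\item $B_X$ is not an SCD set.
\item $X$ contains a copy of $\ell_1$ and fails the RNP.
\item Suppose that $G$ is finite. Let $Y$ have an unconditional Schauder decomposition $(Y_n)$ such that every separable closed subspace of every $Y_n$ is SCD. Then $X$ is not isomorphic to a subspace of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Suppose that $B_X$ is SCD. By Lemma \ref{lem:generic}, some $f\in S_{X^*}$ $G$-norms every slice of $B_X$. Applying this to the slices determined by $\overline\lambda h$, we get
\[
\sup_{g\in G}\|h+\lambda f\circ g\|=\|h\|+1\qquad(h\in X^*,\ \lambda\in S_\K).
\]
Let $\lambda_1,\dots,\lambda_k$ be an $\e$-net of $S_\K$. By induction, there are $g_1,\dots,g_k\in G$ with $\|\sum_i\lambda_if\circ g_i\|>k-\e$. Hence some $x\in B_X$ satisfies $\re\lambda_if(g_ix)>1-\e$ for all $i$. This gives $\beta_G(X)\ge1-2\e$, which is false for small $\e$.

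(2). Give $G$ the discrete topology. By the separable determination theorem \cite[Theorem 4.10]{DRR}, there are a countable subgroup $H\le G$ and a nonzero separable closed $H$-invariant subspace $X_0$ with the $H$-DPr. The Hahn-Banach theorem gives $\beta_H(X_0)\le\beta_G(X)<1$. By (1), $X_0$ is not an SCD space, so it contains $\ell_1$ and fails the RNP.

(3). Replacing $(X,G)$ by $(X_0,H)$, we may assume that $X$ is separable. Suppose that $J:X\to Y$ is an isomorphic embedding. Let $Q_n$ be the projection onto $Y_n$, put $P_N=Q_1+\dots+Q_N$, and consider the linear subspace
\[
Z=\{y^*P_NJ:y^*\in Y^*,\ N\in\N\}\subseteq X^*.
\]
Each set $P_NJ(B_X)$ is SCD, as it lies in the direct sum of the SCD spaces $\overline{Q_nJ(X)}$, $n\le N$. For each $N$ take a sequence of slices witnessing this. Their preimages in $B_X$ form a countable family of slices, and every slice of $B_X$ determined by an element of $Z$ contains one of them. By Lemma \ref{lem:generic}, there is $f\in S_{X^*}$ such that
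\begin{equation}\label{eq:Z}
\text{$f$ $G$-norms every slice of $B_X$ determined by an element of $Z$.}
\end{equation}

For $g\in G$ choose $f_g\in Y^*$ with $f_gJ=f\circ g$. Since $G$ is finite and the decomposition is unconditional,
\[
M=\sup_{x\in B_X}\sum_{g\in G}\sum_{n=1}^\infty|f_g(Q_nJx)|<\infty.
\]
Fix $\e>0$. There are $N\in\N$ and $\theta_{g,n}\in S_\K$ such that, for $h_0=\sum_g\sum_{n\le N}\theta_{g,n}f_gQ_nJ\in Z$, the set $S_0=\{x\in B_X:\re h_0(x)>M-\e\}$ is nonempty. For $x\in S_0$, the terms of the double sum with $n>N$ add up to less than $\e$. Writing $h_g=f_gP_NJ\in Z$, we obtain
\begin{equation}\label{eq:tail}
|f(gx)-h_g(x)|<\e\qquad(x\in S_0,\ g\in G).
\end{equation}

Consider $U=(h_0,(h_g)_{g\in G}):X\to\ell_\infty^{1+|G|}$. The compact convex set $\overline{U(B_X)}$ has an extreme point in the open half-space where the first coordinate has real part greater than $M-\e$. By Choquet's lemma, it has a slice of diameter less than $\e$ inside this half-space. The preimage of that slice in $B_X$ is a slice $S\subseteq S_0$ determined by an element of $Z$. By \eqref{eq:tail},
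\[
|f(gx)-f(gy)|<3\e\qquad(x,y\in S,\ g\in G).
\]
Fix $x\in S$. Given $\lambda\in S_\K$, apply \eqref{eq:Z} to the slice $\lambda S$ to find $y\in S$ and $g\in G$ with $\re\lambda f(gy)>1-\e$. Then $\re\lambda f(gx)>1-4\e$. Thus $\beta_G(X)\ge1-4\e$, which is false for small $\e$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $G$ be finite and let $X$ have the $G$-DPr. Suppose that $X$ is complex or that $\alpha_G(X)<2$. Then $X$ does not embed into an unconditional sum of spaces each of which has the RNP or contains no copy of $\ell_1$. In particular, $X$ does not embed into a space with an unconditional basis.
\end{corollary}

The real space $c_0$ with $G=\{\pm\id\}$ shows that some hypothesis is needed in the real case. For finite groups of complex \emph{scalars}, the failure of the RNP and the presence of $\ell_1$ were proved in \cite[Corollary 5.20 and Proposition 5.22]{DRR}. Corollary \ref{cor:finite} applies, for instance, to every complex space whose underlying real space has the alternative Daugavet property, although by \cite{HX} such a space may fail the DPr.

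\section{Examples with unconditional structure}\label{sec:examples}

We now show that Theorem \ref{thm:main}(3) fails for infinite groups, even when $\alpha_G(X)<2$. Both unconditionality and a bound on $\alpha_G(X)$ amount to saying that certain operators are contractions. We will place these operators in a semigroup which stays contractive through every step of Lemma \ref{lem:chain}.

\subsection{A general construction}

Let $p$ be an odd prime, let $V$ be the $\mathbb F_p$-vector space of finitely supported sequences, and let $V_m$ be the span of its first $m$ unit vectors. A \emph{flat} is a coset of a finite-dimensional subspace of $V$. Fix a countable group $G$ with a surjective homomorphism $\pi:G\to V$. The subgroups $H_m=\pi^{-1}(V_m)$ are proper and increase to $G$.

Let $(\delta_y)_{y\in G}$ be the unit vectors of $c_{00}(G)$, and define $\tau_g\delta_y=\delta_{gy}$. The matrix entries of a linear map $U$ on $c_{00}(G)$ are $U(x,y)=(U\delta_y)(x)$. Let $\A$ be the algebra of all sequences $T=(T_j)_{j\in\N}$ of such maps for which
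\[
b_T(a)=\sup\{|T_j(ay,y)|:j\in\N,\ y\in G\}\qquad(a\in G)
\]
is finite and finitely supported. We put $\supp T=\supp b_T$ and $\|T\|_2=\sup_j\|T_j\|_{\ell_2(G)\to\ell_2(G)}$. For $I\subseteq\N$, the algebra acts on $c_{00}(I\times G)$, with $T_j$ acting on the row $\{j\}\times G$.

A \emph{convolution} is a finite sum $\sum_ac_a\tau_a$, regarded as a constant sequence in $\A$. We need two operations on $T\in\A$. The first is
\[
\widetilde T_j=\sum_{a\in G}T_j(a,1)\tau_a,
\]
the convolution which agrees with $T_j$ at $\delta_1$. The second is $\Pi_mT$, obtained by replacing with zero all entries $T_j(x,y)$ with $xy^{-1}\notin H_m$. Note that $\Pi_m$ maps convolutions to convolutions.

\begin{definition}
Let $0<\gamma<1\le K$. A family of nonempty absolutely convex sets $\W_A\subseteq\A$, indexed by the flats, is \emph{$(\gamma,K)$-admissible} if the following conditions hold.
\begin{itemize}
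\item[(W1)] If $D\in\W_A$, then $\pi(\supp D)\subseteq A$ and $\|D\|_2\le1$.
\item[(W2)] $\tau_g\in\W_{\{\pi(g)\}}$ for all $g\in G$, and $\W_A\W_B\subseteq\W_{A+B}$.
\item[(W3)] If $D\in\W_A$, $A'=A\cap V_m\ne\emptyset$ and $j\ge m$, then
\[
\Pi_mD\in t\,\W_{A'}\qquad\text{and}\qquad\Pi_m\widetilde D_j\in Kt\,\W_{A'},
\]
where $t=1$ if $A'=A$, and $t=\gamma$ otherwise.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:construction}
Let $(\W_A)$ be $(\gamma,K)$-admissible and put
\[
\kappa=\min\Big\{\frac1{(1+K)^2},\frac{1-\gamma}{1+K}\Big\}.
\]
There are a set $I\subseteq\N$ containing $1$ and a norm on $c_{00}(I\times G)$ with these properties.
\begin{itemize}
\item[(a)] Every convolution in $\bigcup_A\W_A$ is a contraction.
\item[(b)] Every element of $\bigcup_A\W_A$ has norm at most $1/\kappa$.
\item[(c)] The completion has the $G$-DPr for the isometric action $g\mapsto\tau_g$.
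\end{itemize}
\end{proposition}

\begin{proof}
Let $\Sg$ consist of the following elements, where $A$ runs over all flats:
\begin{itemize}
\item[(i)] the convolutions in $\W_A$;
\item[(ii)] the elements $\kappa(D-KR)$, where $D,R\in\W_A$ and $R$ is a convolution.
\end{itemize}
An element of type (ii) lies in $\kappa(1+K)\W_A\subseteq(1-\gamma)\W_A$. In particular, $\|T\|_2\le1$ for all $T\in\Sg$. The set $\Sg$ is a semigroup containing all $\tau_g$. Indeed, by (W2), multiplication on either side by an element of type (i) preserves both types. A product of two elements of type (ii) lies in some $\kappa^2(1+K)^2\W_{A+B}\subseteq\kappa\W_{A+B}$, so it is of type (ii) with $R=0$.

\medskip
\noindent\textbf{Claim.} If $T\in\Sg$, $j\ge m$ and $w\in G\setminus H_m$, then
\begin{equation}\label{eq:claim}
\Pi_m(T-\widetilde T_j)=tT'\quad\text{for some $T'\in\Sg$ and }0\le t\le1-|T_j(w,1)|.
\end{equation}

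For type (i) we have $T=\widetilde T_j$, and we take $t=0$. For type (ii), $T-\widetilde T_j=\kappa(D-\widetilde D_j)$. If $A\cap V_m=\emptyset$, then $\Pi_m$ annihilates this element, and again we take $t=0$. Otherwise (W3) gives the required identity with $T'$ of type (ii). If $A\subseteq V_m$, then $t=1$ and $T_j(w,1)=0$. If $A\not\subseteq V_m$, then $t=\gamma$ and $|T_j(w,1)|\le\|T\|_2\le1-\gamma$. This proves the claim.

\medskip
Let $\mathcal C$ be the family of spaces $E=c_{00}(I_0\times G)$, with $I_0$ finite and $1\in I_0$, normed so that all elements of $\Sg$ are contractions and the finitely supported functionals in $B_{E^*}$ are $1$-norming. It contains $c_{00}(\{1\}\times G)$ with the $\ell_2$-norm. Properties (a) and (b) hold on every member of $\mathcal C$ and pass to increasing unions. So it suffices to verify the hypothesis of Lemma \ref{lem:chain}.

Let $E\in\mathcal C$, $x\in S_E$, $z\in B_E$ and $\e>0$. Choose a finitely supported $\phi\in B_{E^*}$ with $\re\phi(x)>1-\e$. Choose $m\ge\max I_0$ such that $z$ and $\phi$ are supported in $I_0\times H_m$, and fix $w\in G\setminus H_m$. Define a finitely supported functional on $c_{00}(G)$ by
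\[
\psi(\xi)=\xi(w)-\sum_{a\in G}\phi(\tau_az)\xi(a).
\]
Take $k>2/\e$, $I_1=\{m+1,\dots,m+k\}$ and $E'=c_{00}((I_0\cup I_1)\times G)$. Write its elements as $v=(v_0,(\xi_j)_{j\in I_1})$, with $v_0\in E$ and $\xi_j\in c_{00}(G)$. Put $\phi_j(v)=\phi(v_0)+\psi(\xi_j)$ and
\[
\|v\|'=\max\Big\{\|v_0\|,\ \max_{j\in I_1}\|\xi_j\|_2,\ \max_{j\in I_1}\sup_{T\in\Sg}|\phi_j(Tv)|\Big\}.
\]
Since $|\phi_j(Tv)|\le\|v_0\|+\|\psi\|_2\|\xi_j\|_2$, this is a norm extending that of $E$. The elements of $\Sg$ are contractions for it because $\Sg$ is a semigroup. Each $\phi_j\circ T$ is finitely supported, so $E'\in\mathcal C$.

For $j\in I_1$, let $u_j$ be the vector $\delta_1$ placed in row $j$, and set $y_j=z+u_j$. Let $T\in\Sg$. If $i\ne j$, then $|\phi_i(Ty_j)|=|\phi(Tz)|\le1$. For $i=j$, the definition of $\psi$ gives
\begin{equation}\label{eq:key}
\phi_j(Ty_j)=\phi(Tz)+\psi(T_j\delta_1)=\phi\big((T-\widetilde T_j)z\big)+T_j(w,1).
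\end{equation}
As $z$ and $\phi$ are supported in $I_0\times H_m$, we may replace $T-\widetilde T_j$ here by $\Pi_m(T-\widetilde T_j)$. Then \eqref{eq:claim} yields $|\phi_j(Ty_j)|\le1$. Hence $y_j\in B_{E'}$.

Taking $T=\tau_w$ in \eqref{eq:key} gives $\phi_j(\tau_wy_j)=1$, and so $\|x+\tau_wy_j\|'\ge\re\phi(x)+1>2-\e$. Finally, $\phi_i(Tu_j)=0$ for $i\neq j$, while $|\phi_j(Tu_j)|\le|\phi_j(Ty_j)|+|\phi(Tz)|\le2$. Therefore
\[
\Big\|z-\frac1k\sum_{j\in I_1}y_j\Big\|'=\frac1k\Big\|\sum_{j\in I_1}u_j\Big\|'\le\frac2k<\e.
\]
Thus \eqref{eq:step} holds.
\end{proof}

\subsection{An unconditional finite-dimensional decomposition}

By Proposition \ref{prop:gap}, the value of $\alpha_G(X)$ in our first example is the least that a nontrivial action can have.

\begin{theorem}\label{thm:fdd}
Let $G$ be the direct sum of countably many copies of $\mathbb Z_3$. Over either scalar field, there is a $G$-Banach space $X$ with the $G$-DPr and $\alpha_G(X)=\sqrt3$ which has an $11$-unconditional finite-dimensional decomposition. In particular, $X$ embeds into a space with an unconditional basis.
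\end{theorem}

\begin{proof}
Take $p=3$, $G=V$ (written additively), $\pi$ the identity and $\gamma=\sqrt{2/3}$. For flats $A,B$ with direction subspaces $\vec A,\vec B$, put
\[
d(A,B)=\dim(A+B)-\dim B=\dim\vec A-\dim(\vec A\cap\vec B).
\]
Let $\W_A$ consist of those $D\in\A$ with $\supp D\subseteq A$ such that, for each $j$, the map $D_j$ commutes with all $\tau_h$, $h\in V_j$, and
\[
\|D_j\xi\|_2\le\gamma^{d(A,B)}\|\xi\|_2\quad\text{whenever $\xi$ is supported in a flat $B$}.
\]
We check that this family is $(\gamma,1)$-admissible. The sets are absolutely convex, and (W1) holds because every $\xi\in c_{00}(G)$ is supported in some flat. If $D'\in\W_{A'}$ and $\xi$ is supported in $B$, then $D'_j\xi$ is supported in $A'+B$. So (W2) follows from
\[
d(A,A'+B)+d(A',B)=d(A+A',B).
\]

Now let $D$, $A'=A\cap V_m$ and $t$ be as in (W3). We first show that $U=(\Pi_mD)_j$ satisfies, for every $j$,
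\begin{equation}\label{eq:gain}
\|U\xi\|_2\le t\gamma^{d(A',B)}\|\xi\|_2\quad\text{whenever $\xi$ is supported in a flat $B$}.
\end{equation}
Suppose that $B$ lies in one coset of $V_m$. Then $U\xi$ is the restriction of $D_j\xi$ to this coset. If $A'\ne A$, then $A'+B$ lies in the coset and $A+B$ does not, so $d(A,B)\ge d(A',B)+1$. This gives \eqref{eq:gain} for such $B$. For a general flat $B$, each nonempty intersection $B_c=B\cap(c+V_m)$ is a flat with direction $\vec B\cap V_m$. Since the direction of $A'$ lies in $V_m$, we have $d(A',B_c)=d(A',B)$. As $U$ preserves the property of being supported in a given coset of $V_m$, \eqref{eq:gain} follows by summing squares. The operation $\Pi_m$ also preserves commutation with translations, so $\Pi_mD\in t\W_{A'}$.

If $j\ge m$, then $D_j(x,y)=D_j(x-y,0)$ for $y\in V_m$. Hence the convolution $\Pi_m\widetilde D_j$ agrees with $(\Pi_mD)_j$ on vectors supported in $V_m$. It therefore satisfies \eqref{eq:gain} for $B\subseteq V_m$, then by translation for $B$ inside any coset, and then for all $B$ as above. This proves (W3).

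Let $X$ be the Banach space given by Proposition \ref{prop:construction}. Here $\kappa=(1-\gamma)/2>1/11$. For $h\in G$ we have $\|\id-\tau_h\|_2\le\sqrt3$, since $\tau_h$ is a unitary whose cube is the identity. If $\xi$ is supported in $B$ and $h\notin\vec B$, then $\xi$ and $\tau_h\xi$ have disjoint supports, so $\|\xi-\tau_h\xi\|_2=\sqrt3\,\gamma\|\xi\|_2$. Thus $(\id-\tau_h)/\sqrt3\in\W_{\mathbb F_3h}$, and (a) gives $\alpha_G(X)\le\sqrt3$. Equality follows from Proposition \ref{prop:gap}.

Finally, put $\nu(j,h)=\min\{n\ge j:h\in V_n\}$, and let $F_n$ be the span of the unit vectors indexed by those $(j,h)\in I\times G$ with $\nu(j,h)=n$. These spaces are finite-dimensional, and together they span $c_{00}(I\times G)$. The function $\nu(j,\cdot)$ is constant on cosets of $V_j$. Hence, for scalars $|\theta_n|\le1$, multiplication by $\theta_{\nu(j,h)}$ belongs to $\W_{\{0\}}$ and has norm at most $11$ on $X$. So $(F_n)$ is the required decomposition. The last assertion holds because every space with an unconditional finite-dimensional decomposition embeds into a space with an unconditional basis \cite[Theorem 1.g.5]{LT}.
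\end{proof}

\subsection{An unconditional basis}

To obtain a basis we must allow all diagonal operators. We will then control $\widetilde D_j$ through a norm which depends only on the absolute values of the matrix entries, and this calls for a different group.

Let $p\ge1003$ be a prime and let $G$ be the free Burnside group of exponent $p$ on countably many generators. Let $\pi$ send these generators to the unit vectors of $V$. The first $m$ of them generate the free Burnside group $B(m,p)$. We use two results on these groups.
\begin{itemize}
\item (Adian \cite{Adi}.) The group $B(2,p)$ is not amenable.
\item (Atabekyan \cite{Ata}.) If a set $\Sigma$ generates a noncyclic subgroup of $B(m,p)$, then there are two words of length at most $(400p)^3$ in $\Sigma\cup\Sigma^{-1}$ which form a basis of a subgroup isomorphic to $B(2,p)$.
\end{itemize}
We work over $\C$. For $T\in\A$, define
\[
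\|T\|_+=\Big\|\sum_{a\in G}b_T(a)\tau_a\Big\|_2.
\]
The $\ell_2$-operator norm of a matrix does not decrease when its entries are replaced by upper bounds for their moduli. Together with $b_{TU}\le b_T*b_U$, this shows that $\|\cdot\|_+$ is a submultiplicative norm, that $\|T\|_2\le\|T\|_+$, and that $\|\widetilde T_j\|_+\le\|T\|_+$. Although $\|\id-\tau_g\|_+=2$ for $g\ne1$, long products of such operators are smaller than this suggests.

\begin{lemma}\label{lem:burnside}
There are $\sigma\in[2\cos\frac{\pi}{2p},2)$ and $L\ge1$ such that
\[
\big\|(\id-\omega_1\tau_{g_1})\cdots(\id-\omega_k\tau_{g_k})\big\|_+\le L\sigma^k
\]
for all $k\in\N$, $g_1,\dots,g_k\in G$ and $\omega_1,\dots,\omega_k\in C_p$.
\end{lemma}

\begin{proof}
We first show that there is $c\in(0,1)$ such that
\begin{equation}\label{eq:spectral}
\max\{\|\tau_g\xi-\xi\|_2,\|\tau_h\xi-\xi\|_2\}\ge c\|\xi\|_2\qquad(\xi\in\ell_2(G))
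\end{equation}
whenever $g,h$ generate a noncyclic subgroup. Let $u,v$ be the words in $g,h$ given by Atabekyan's theorem. The regular representation of a nonamenable group has no almost invariant vectors. So there is $c_0>0$, depending only on $p$, with
\[
\|\tau_u\xi-\xi\|_2^2+\|\tau_v\xi-\xi\|_2^2\ge c_0\|\xi\|_2^2
\]
on $\ell_2(\langle u,v\rangle)$. Summing over right cosets extends this to $\ell_2(G)$. Each norm on the left is at most $(400p)^3$ times the maximum in \eqref{eq:spectral}, and \eqref{eq:spectral} follows.

Put $\sigma_0=2\cos\frac{\pi}{2p}$. For $\omega\in C_p$, the unitary $\omega\tau_g$ has spectrum in $C_p$, so $\|\id-\omega\tau_g\|_2\le\sigma_0$. Fix $n$ with $\sqrt p\,\sigma_0^n<2^n$, and let $R$ be a product of $n$ factors as in the statement.

\smallskip
\noindent\textbf{Case 1:} all $g_i$ lie in one cyclic subgroup. Then $R$ has at most $p$ nonzero coefficients, and
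\[
\|R\|_+\le\|R\delta_1\|_1\le\sqrt p\,\|R\delta_1\|_2\le\sqrt p\,\sigma_0^n.
\]

\noindent\textbf{Case 2:} they do not. Since $p$ is prime, two of the $g_i$ generate a noncyclic subgroup. With $M_i=(\id+\tau_{g_i})/2$, we have $\|R\|_+\le2^n\|M_1\cdots M_n\|_2$. Given a unit vector $\xi\in\ell_2(G)$, put $\xi_n=\xi$ and $\xi_{i-1}=M_i\xi_i$. The parallelogram law gives $\|\xi_i\|_2^2-\|\xi_{i-1}\|_2^2=\|\xi_i-\xi_{i-1}\|_2^2$. Hence, for every $i$,
\begin{align*}
\|\tau_{g_i}\xi-\xi\|_2&\le\|\tau_{g_i}\xi_i-\xi_i\|_2+2\|\xi-\xi_i\|_2\\
&\le2\sum_{l=i}^n\|\xi_l-\xi_{l-1}\|_2\le2\sqrt{n(1-\|\xi_0\|_2^2)}.
\end{align*}
By \eqref{eq:spectral}, $\|\xi_0\|_2^2\le1-c^2/(4n)$, and so $\|R\|_+\le2^n\sqrt{1-c^2/(4n)}$.

\smallskip
Choose $\sigma\in[\sigma_0,2)$ such that $\sigma^n$ exceeds both bounds. Splitting an arbitrary product into blocks of length $n$ and a remainder proves the lemma with $L=(2/\sigma)^n$.
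\end{proof}

\begin{theorem}\label{thm:basis}
Let $G$ be the free Burnside group of countably infinite rank and prime exponent $p\ge1003$. Over either scalar field, there is a $G$-Banach space $X$ with the $G$-DPr and $\alpha_G(X)<2$ which has an unconditional basis. Moreover, $G$ acts by permutations of this basis.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the semigroup generated by all $\omega\tau_g$ and $(\id-\omega\tau_g)/\sigma$, with $\omega\in C_p$ and $g\in G$. Since $(\id-\omega\tau_g)\tau_h=\tau_h(\id-\omega\tau_{h^{-1}gh})$, the translations in a product can be moved to the left. So $\|R\|_+\le L$ and $\|R\|_2\le1$ for all $R\in\mathcal R$. We apply the usual renorming by a bounded semigroup: for $T,U\in\A$, put
\[
N(U)=\sup_{R\in\mathcal R}\|RU\|_+,\qquad s(T)=\max\Big\{\|T\|_2,\ \sup_{N(U)\le1}N(TU)\Big\}.
\]
Then $s$ is a submultiplicative norm, and $s(R)\le1$ for $R\in\mathcal R$. From $N(TU)\le L\|T\|_+N(U)$ and $\|T\|_+\le N(T)\le s(T)N(\id)$ we get
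\[
L^{-1}\|T\|_+\le s(T)\le L\|T\|_+.
\]
In particular, $s(\widetilde T_j)\le L^2s(T)$.

We also have $s(\Pi_mT)\le s(T)$. Indeed, for a homomorphism $\chi:G\to C_p$, let $T^\chi$ have entries $\chi(xy^{-1})T_j(x,y)$. The automorphism $T\mapsto T^\chi$ preserves $\|\cdot\|_2$, $\|\cdot\|_+$ and $\mathcal R$, and hence $s$. If $m'>m$ and $\pi(\supp T)\subseteq V_{m'}$, then $\Pi_mT$ is the average of $T^\chi$ over the characters $\chi(g)=\prod_{m<i\le m'}\omega_i^{\pi(g)_i}$, where $\omega_i\in C_p$.

Fix $\gamma\in(\sigma/2,1)$ and define
\[
\W_A=\{D\in\A:\pi(\supp D)\subseteq A,\ s(D)\le\gamma^{\dim A}\}.
\]
This family is $(\gamma,L^2)$-admissible. Condition (W1) is clear, and (W2) follows from $\dim(A+B)\le\dim A+\dim B$. Condition (W3) follows from the two estimates just proved, because a proper subflat has smaller dimension.

Let $X$ be given by Proposition \ref{prop:construction}. The convolution $\gamma(\id-\tau_g)/\sigma$ belongs to $\W_{\mathbb F_p\pi(g)}$, so $\alpha_G(X)\le\sigma/\gamma<2$. If $D\in\A$ is diagonal with entries of modulus at most $1$, then $\|D\|_+\le1$. Thus $D/L\in\W_{\{0\}}$, and $D$ has norm at most $L/\kappa$ on $X$. Hence the unit vectors of $c_{00}(I\times G)$ form an unconditional basis $(e_k)$ of $X$, and $G$ permutes them. For real scalars, take the underlying real space with the unconditional basis formed by the vectors $e_k$ and $ie_k$.
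\end{proof}

So the hypotheses of \cite[Theorem 5.2(b)]{DRR} can be satisfied, but only with an infinite group. We do not know the answers to the following questions.

\begin{problem}
Does Theorem \ref{thm:main}(3) hold for compact groups acting continuously? Can the group in Theorem \ref{thm:basis} be replaced by an abelian one?
\end{problem}

\section{On finite groups of rotations}\label{sec:circle}

In view of Theorem \ref{thm:main}, one may ask whether, for finite groups, its hypotheses already imply the DPr. They do not, and for scalar actions we can measure the difference exactly. Recall the Daugavet index of thickness from \cite{HLLNR}:
\[
\mathcal T^s(X)=\inf\Big\{\sup_{y\in S}\|x-y\|:x\in S_X,\ S\text{ a slice of }B_X\Big\}.
\]
It equals $2$ precisely when $X$ has the DPr. For spaces with the $G$-DPr, \cite[Theorem 5.12]{DRR} gives $\mathcal T^s(X)\ge2-\alpha_G(X)$. When $G=C_n$ acts by scalar multiplication, this bound is $2-2\cos\frac\pi{2n}$ for odd $n$ and $0$ for even $n$. The next theorem gives the optimal bound. For $n=2$, an example without the DPr is due to Huang and Xu \cite{HX}, who also preserve a norm inequality along finite-dimensional extensions.

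\begin{theorem}\label{thm:circle}
Let $n\ge2$. Every complex Banach space with the $C_n$-DPr satisfies $\mathcal T^s(X)\ge2\sin\frac\pi{2n}$, and equality holds for some separable space with the $C_n$-DPr.
\end{theorem}

\begin{proof}
Put $r=2\sin\frac\pi{2n}$ and $\lambda=e^{i\pi/n}$. Given $x\in S_X$, a slice $S$ and $\e>0$, use \eqref{eq:char} to find $y\in S$ and $\omega\in C_n$ with $\|\lambda x+\omega y\|>2-\e$. A norming functional $\phi$ for this sum satisfies $|\phi(x)-\overline\lambda|\le\sqrt{2\e}$ and $|\phi(y)-\overline\omega|\le\sqrt{2\e}$. Since $|\lambda-\omega|\ge r$, we get $\|x-y\|\ge r-2\sqrt{2\e}$. This proves the lower bound.

For the example, put $\eta=r/2<1$ and $\rho=(1+\eta r)^{-1}$. If $a\in\C$ and $\rho\le|a|\le1$, then $1-|a|\le r^2$, and so
\begin{equation}\label{eq:annulus}
\min_{\omega\in C_n}|\omega-a|^2\le(1-|a|)^2+|a|r^2\le r^2.
\end{equation}
In $\C^d$, let $x_0$ be the first unit vector, let $f_0$ be the first coordinate functional, and put $Qy=y-f_0(y)x_0$. Let $\mathcal C$ consist of the spaces $E=(\C^d,\|\cdot\|)$, $d\in\N$, such that $\|x_0\|=\|f_0\|=1$ and, for every $y\in E$,
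\begin{itemize}
\item[(P1)] $|f_0(y)|+\eta\|Qy\|\le(1+\eta r)\|y\|$;
\item[(P2)] there is $\phi\in B_{E^*}$ with $\phi(y)=\|y\|$ and $|\phi(x_0)|\ge\rho$.
\end{itemize}
This family contains $\C$. We verify the hypothesis of Lemma \ref{lem:chain}.

Let $E\in\mathcal C$, $x\in S_E$, $z\in B_E$ and $k>2/\e$. Let $\phi$ be given by (P2) for $x$. For $y=(v,c)\in E'=E\oplus\C^k$, define
\[
\|y\|_0=\max\Big\{\|v\|,\max_j|\phi(v)+c_j|\Big\},\qquad
\|y\|'=\max\big\{\|y\|_0,\ \rho(|f_0(y)|+\eta\|Qy\|_0)\big\}.
\]
By (P1), $\|\cdot\|'$ extends the norm of $E$, and $f_0$ still has norm one. Since $\|Qy\|'=\|Qy\|_0$, the space $E'$ satisfies (P1). To check (P2), suppose first that $\|y\|'=\|y\|_0$. Then $y$ is normed by a functional from (P2) for $E$, extended by zero, or by a unimodular multiple of some $(v,c)\mapsto\phi(v)+c_j$. Otherwise $y$ is normed by $\rho(\mu f_0+\eta\,\psi\circ Q)$, where $|\mu|=1$ and $\psi$ norms $Qy$ for $\|\cdot\|_0$. This functional takes the value $\rho\mu$ at $x_0$. Hence $E'\in\mathcal C$.

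Write $f_0(z)=t\theta$ with $0\le t\le1$ and $|\theta|=1$. By \eqref{eq:annulus}, there is $\omega\in C_n$ with $|\omega-\theta\phi(x_0)|\le r$. Let $(e_j)$ be the unit vectors of $\C^k$ and put
\[
y_j=\big(z,(\omega-\phi(z))e_j\big)\qquad(1\le j\le k).
\]
Then $\|y_j\|_0=1$ and $\|Qy_j\|_0=\max\{\|Qz\|,|\omega-t\theta\phi(x_0)|\}$. By (P1), $t+\eta\|Qz\|\le1+\eta r$. Also,
\[
t+\eta|\omega-t\theta\phi(x_0)|\le t+\eta(r+1-t)\le1+\eta r.
\]
So $y_j\in B_{E'}$. The functional $(v,c)\mapsto\phi(v)+c_j$ shows that $\|x+\overline\omega y_j\|'=2$. Moreover, $\|z-\frac1k\sum_jy_j\|'=|\omega-\phi(z)|/k<\e$. Thus \eqref{eq:step} holds.

Lemma \ref{lem:chain} gives a separable space $X$ with the $C_n$-DPr, and (P1) extends to $X$ by continuity. If $y\in B_X$ and $\re f_0(y)>1-\e$, then (P1) yields
\[
\|y-x_0\|\le\|Qy\|+|1-f_0(y)|\le r+\e/\eta+\sqrt{2\e}.
\]
Therefore $\mathcal T^s(X)\le r$.
\end{proof}

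Taking $n$ odd and large, we see that the $G$-DPr with $G$ finite and $\alpha_G(X)<2$ gives no universal positive lower bound for the diameters of slices. The case $n=3$ completes the answer to \cite[Problem 5.11]{DRR}.

\begin{corollary}\label{cor:problem}
Let $\eta>0$. There is a $G$-Banach space with the $G$-DPr and $\alpha_G(X)<\eta$ which fails the DPr if and only if $\eta>\sqrt3$. In that case one can take $G=C_3$.
\end{corollary}

\begin{proof}
If $\eta\le\sqrt3$, then the action is trivial by Proposition \ref{prop:gap}, so the $G$-DPr is the DPr. For $n=3$, the space of Theorem \ref{thm:circle} has $\alpha_{C_3}(X)=\sqrt3$ and $\mathcal T^s(X)=1$, so it fails the DPr.
\end{proof}

\end{document}
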